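\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\oX}{\overline{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Elementary spectral analysis of trapping and non-trapping magnetic fields on conformally cusp manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gol\'enia and Moroianu proved that on a conformally cusp manifold a trapping magnetic field gives a discrete spectrum, with three possible growth laws, whereas a non-trapping field with compact support gives a half-line of essential spectrum and a limiting absorption principle. We give a short proof of their whole theorem, with the same constants and H\"older exponents.

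In the trapping case we cut the end into nearly homothetic copies of one compact cylinder. In the non-trapping case we replace the single open channel by a boundary term of rank one. No pseudodifferential calculus, Tauberian theorem or commutator estimate is needed.
\end{abstract}

\section{Introduction}

Let $\oX$ be a compact manifold of dimension $n\geq2$ with connected boundary $M$, and let $X$ be its interior. Fix a collar of $M$ with boundary-defining function $x$, and put $y=1/x$. Given $0<p\leq1$ and a metric $h$ on $M$, we equip $X$ with a metric such that
\begin{equation}\label{e:metric}
g_p=y^{-2p}(dy^2+h)\qquad\text{for large }y.
\end{equation}
This metric is complete. The arclength $r$ along the end and the threshold $\kappa$ are
\[
r=\frac{y^{1-p}}{1-p},\quad\kappa=0\quad\text{if }p<1;\qquad
r=\log y,\quad\kappa=\frac{(n-1)^2}{4}\quad\text{if }p=1.
\]
The Laplacian has essential spectrum $[\kappa,\infty)$ and satisfies a limiting absorption principle, see Froese and Hislop \cite{FH}. Gol\'enia and Moroianu \cite{GM} found that a magnetic field, even one with compact support, can remove this half-line entirely. We recall their result.

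By a magnetic field we mean an exact real $2$-form $B=dA$, where $A$ is a smooth real $1$-form on $X$. Put $d_Au=du+iuA$. The operator $d_A^*d_A$ is essentially self-adjoint on $C_c^\infty(X)$, see \cite{Sh}, and $\Delta_A$ denotes its closure.

\begin{definition}[{\cite[Definitions 1.1 and 7.1]{GM}}]
A magnetic field $B$ smooth on $\oX$ is \emph{non-trapping} if its pull-back to $M$ is zero and the class of $B/2\pi$ lies in the image of $H^2(\oX,M;\Z)\to H^2(\oX,M;\R)$. In every other case it is \emph{trapping}.
\end{definition}

Since $X$ and $\oX$ have the same de Rham cohomology, a field smooth on $\oX$ has a potential smooth on $\oX$. Let $\theta$ be the pull-back of this potential to $M$, and let $\mu_1\leq\mu_2\leq\cdots$ be the eigenvalues of $d_\theta^*d_\theta$ on $(M,h)$. Choose a smooth function $L\geq1$ on $X$ equal to $r$ for large $y$, and let $\cL_s$, $s\in\R$, be the weighted space with norm $\|L^su\|_{L^2(X)}$. For an interval $\cJ$ we write $\cJ_\pm=\cJ\pm i(0,\infty)$.

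\begin{theorem}[{\cite[Theorem 1.2]{GM}}]\label{t:main}
Assume $H_1(X;\Z)=0$. Let $B$ be a magnetic field smooth on $\oX$, and let $A$ be any potential for $B$. For trapping $B$:
\begin{itemize}
\item[a)] $\Delta_A$ has compact resolvent.
\item[b)] As $\lambda\to\infty$, the number $N(\lambda)$ of its eigenvalues not exceeding $\lambda$ satisfies
\[
N(\lambda)\sim\begin{cases}
C_1\lambda^{n/2}&\text{if }p>1/n,\\
C_2\lambda^{n/2}\log\lambda&\text{if }p=1/n,\\
C_3\lambda^{1/(2p)}&\text{if }p<1/n,
\end{cases}
\]
where, with $c_n=\Vol(S^{n-1})/(n(2\pi)^n)$,
\[
C_1=c_n\Vol(X,g_p),\quad C_2=\frac n2c_n\Vol(M,h),\quad
C_3=\frac{\Gamma\big(\frac{1-p}{2p}\big)}{2\sqrt\pi\,\Gamma\big(\frac1{2p}\big)}\sum_j\mu_j^{-\frac{1-p}{2p}}.
\]
\end{itemize}
For non-trapping $B$ with compact support in $X$:
\begin{itemize}
\item[c)] $\sigma_{\rm ess}(\Delta_A)=[\kappa,\infty)$.
\item[d)] $\Delta_A$ has no singular continuous spectrum.
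\item[e)] Each bounded interval contains finitely many eigenvalues of $\Delta_A$, counted with multiplicity.
\item[f)] If the compact interval $\cJ$ contains neither $\kappa$ nor an eigenvalue, and $1/2<s<3/2$, there is $C$ such that
\[
\|(\Delta_A-z_1)^{-1}-(\Delta_A-z_2)^{-1}\|_{\cL_s\to\cL_{-s}}\leq C|z_1-z_2|^{s-1/2}
\]
whenever $z_1,z_2\in\cJ_+$ or $z_1,z_2\in\cJ_-$.
\end{itemize}
\end{theorem}

The series in $C_3$ is the zeta value at $1/p-1$ appearing in \cite{GM}, the zeta function being formed with the numbers $\sqrt{\mu_j}$ as in \cite{Mo}. Point e) is slightly stronger than in \cite{GM}, where accumulation at $\kappa$ is allowed.

In \cite{GM}, points a) and b) are deduced from \cite{Mo}, which uses complex powers in the cusp calculus and Delange's Tauberian theorem. Points d)--f) come from Mourre theory. More direct arguments are known for parts of the theorem. Morame and Truc \cite{MT} separate variables and apply Titchmarsh's estimates to each mode. They obtain b), with a remainder, when $p>1/n$ and $A$ is independent of $y$ on the end. For $B=0$ and $p<1$, Hunsicker, Roidos and Strohmaier \cite{HRS} continue the resolvent meromorphically between spaces with Gaussian weights, using Hankel functions and a glued parametrix. This gives c)--e) in their setting.

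We prove a) and b) in Section \ref{s:trap}. The slabs $\{k\ell\leq y\leq(k+1)\ell\}$ are asymptotically homothetic to one compact cylinder, and $B$ is trapping exactly when the magnetic Neumann Laplacian of that cylinder is invertible. One bracketing inequality then gives discreteness and all three growth laws, also when variables do not separate on $X$. The sum that arises is that of a ``spray'' of scaled copies of one domain, as in Lapidus and Pomerance \cite{LaPo}. Bracketing with frozen coefficients is classical; see \cite{CDT} for a recent use on other singular metrics.

We prove c)--f) in Section \ref{s:nontrap}. As in \cite{GM}, we split off the lowest transversal mode on the end. The rest of the form domain embeds compactly in $L^2$, an observation going back to Lax and Phillips \cite{LP} and to Colin de Verdi\`ere \cite{CdV}. The lowest mode solves a Bessel equation, as in \cite{HRS}, and we eliminate it through a Robin condition. Related boundary conditions on hyperbolic cusps appear in \cite{Ba,LS}. The Robin coefficient has positive imaginary part up to the real axis, so the Fredholm alternative yields the resolvent formula \eqref{e:resolvent}. The H\"older exponent is then read off from one scalar integral.

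Besides basic spectral theory, Sobolev spaces and cohomology, we quote only Weyl's law on compact manifolds and Hankel's integral for the solutions of Bessel's equation. The separate results of \cite[Section 6]{GM} on short-range and long-range perturbations are not treated here.

\section{The magnetic Laplacian}

\subsection{Quadratic forms}

For a region $Y\subset X$ with smooth compact boundary, set
\[
q_Y(u)=\int_Y|d_Au|^2\,d\mathrm{vol}_{g_p},\qquad
\cQ(Y)=\{u\in L^2(Y):d_Au\in L^2\},
\]
and write $q=q_X$. Inner products and forms are antilinear in the first variable. As $L$ is proper and $dL$ is bounded, cutting off by functions $\chi(L/R)$ and mollifying shows that $C_c^\infty(X)$ is dense in $\cQ(X)$. Hence $\Delta_A$ is the operator of the form $q$ on $\cQ(X)$.

For compact $Y$, let $N_Y^-(\lambda)$ and $N_Y^+(\lambda)$ count the eigenvalues $\leq\lambda$ of $q_Y$ on $H_0^1(Y)$ (Dirichlet) and on $H^1(Y)$ (Neumann). We use the same notation on any compact Riemannian $n$-manifold with smooth boundary and smooth potential. Weyl's law states that
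\begin{equation}\label{e:weyl}
N_Y^\pm(\lambda)\sim c_n\Vol(Y)\lambda^{n/2}\qquad(\lambda\to\infty).
\end{equation}
For $A=0$ see for instance \cite{SV}. The general case follows since, by min-max, the potential moves the square root of each eigenvalue by at most $\sup_Y|A|$.

\subsection{Trapping fields and periods}

Call a smooth real $1$-form \emph{integral} if it is closed and its integral over every loop lies in $2\pi\Z$. The next two lemmata are standard; compare \cite[Sections 4.1 and 7.1]{GM}.

\begin{lemma}\label{l:parallel}
A real $1$-form $\alpha$ on a connected manifold is integral if and only if $d_\alpha\varphi=0$ has a non-zero smooth solution. One can then take $|\varphi|=1$.
\end{lemma}

\begin{proof}
If $\alpha$ is integral, take $\varphi=\exp(-i\int\alpha)$, integrating from a base point. Conversely, $d_\alpha\varphi=0$ gives $d|\varphi|^2=0$, so we may assume $|\varphi|=1$. Locally $\varphi=e^{-if}$ with $df=\alpha$, and $f$ changes by a multiple of $2\pi$ along each loop.
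\end{proof}

\begin{lemma}\label{l:periods}
If $H_1(X;\Z)=0$, then $B$ is non-trapping if and only if $\theta$ is integral.
\end{lemma}

\begin{proof}
The pull-back of $B$ to $M$ is $d\theta$, so we may assume that $\theta$ is closed. By the universal coefficient theorem, $B$ is then non-trapping if and only if $\int_cB\in2\pi\Z$ for all $c\in H_2(\oX,M;\Z)$. Stokes' formula gives $\int_cB=\int_{\partial c}\theta$. Finally, $\partial:H_2(\oX,M;\Z)\to H_1(M;\Z)$ is onto because $H_1(\oX;\Z)=0$.
\end{proof}

When $H_1(X;\Z)=0$, two potentials for $B$ differ by some $df$ with $f$ real. Their Laplacians are conjugate by $e^{if}$, which is unitary on every $\cL_s$. It is therefore enough to prove Theorem \ref{t:main} for one potential, and from now on $A$ is smooth on $\oX$, with pull-back $\theta$.

\section{The trapping case}\label{s:trap}

In this section $\theta$ is not integral. By Lemma \ref{l:parallel}, this means that $\mu_1>0$.

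\subsection{Discreteness of the spectrum}

Fix $\ell>0$. Consider the cylinder $Z=[0,\ell]\times M$ with metric $dy^2+h$ and potential $\theta$. Its eigenvalues are
\begin{equation}\label{e:cylinder}
\nu_{m,j}=(\pi m/\ell)^2+\mu_j,
\end{equation}
where $m\geq1$ for the Dirichlet condition and $m\geq0$ for the Neumann condition. In particular $N_Z^\pm(t)=0$ for $t<\mu_1$. For a large integer $K$, put
\[
X_K=X\setminus\{y>K\ell\},\qquad
\Sigma^\pm(\lambda)=\sum_{k\geq K}N_Z^\pm\big(\lambda(k\ell)^{-2p}\big).
\]
These sums have finitely many non-zero terms. Let $N(\lambda)$ be the rank, possibly infinite for now, of the spectral projection of $\Delta_A$ on $(-\infty,\lambda]$.

\begin{proposition}\label{p:bracket}
Given $\ell>0$ and $\eta>1$, for every large enough $K$ and all $\lambda>0$,
\begin{equation}\label{e:bracket}
N_{X_K}^-(\lambda)+\Sigma^-(\lambda/\eta)\leq N(\lambda)\leq N_{X_K}^+(\lambda)+\Sigma^+(\eta\lambda).
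\end{equation}
In particular $N(\lambda)$ is always finite, which is point a).
\end{proposition}

\begin{proof}
Identify the slab $Z_k=\{k\ell\leq y\leq(k+1)\ell\}$ with $Z$ by translation. Since $A$ is smooth on $\oX$ and $dx=-y^{-2}dy$, the form $A-\theta$ has length $O(1/k)$ on $Z_k$ for the metric $dy^2+h$. For $u\in H^1(Z)$ we have $\|u\|_Z\leq\mu_1^{-1/2}\|d_\theta u\|_Z$, hence
\[
\|d_Au\|_Z=(1+O(1/k))\|d_\theta u\|_Z.
\]
Moreover $y=k\ell(1+O(1/k))$ on $Z_k$. By \eqref{e:metric}, uniformly in $u\neq0$,
\[
\frac{q_{Z_k}(u)}{\|u\|_{L^2(Z_k,g_p)}^2}
=(1+O(1/k))\,(k\ell)^{2p}\,\frac{\|d_\theta u\|_Z^2}{\|u\|_Z^2}.
\]
Take $K$ so large that the first factor on the right lies in $[1/\eta,\eta]$ for $k\geq K$. By min-max, $N_{Z_k}^-(\lambda)$ is at least the $k$-th term of $\Sigma^-(\lambda/\eta)$, and $N_{Z_k}^+(\lambda)$ is at most the $k$-th term of $\Sigma^+(\eta\lambda)$.

Now cut $X$ into $X_K$ and the slabs $Z_k$, $k\geq K$. The space $\cQ(X)$ contains the direct sum of the Dirichlet form domains of the pieces and is contained in that of the Neumann form domains. A second use of min-max gives \eqref{e:bracket}.
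\end{proof}

\subsection{The three growth laws}

\begin{proof}[Proof of Theorem \ref{t:main} b)]
\emph{Case $p>1/n$.} Take $\ell=1$ and $\eta=2$. By \eqref{e:weyl} and since $\mu_1>0$, we have $N_Z^+(t)\leq Ct^{n/2}$ for all $t>0$. So by \eqref{e:bracket}, the upper and lower limits of $\lambda^{-n/2}N(\lambda)$ lie between
\[
c_n\Vol(X_K)\quad\text{and}\quad c_n\Vol(X_K)+2^{n/2}C\sum_{k\geq K}k^{-np}.
\]
Both bounds tend to $C_1$ as $K\to\infty$.

In the other two cases the terms $N_{X_K}^\pm(\lambda)=O(\lambda^{n/2})$ are negligible.

\emph{Case $p=1/n$.} Take $\ell=1$, and put $\Lambda=\lambda^{n/2}$ and $c=c_n\Vol(M,h)$. The $k$-th term of $\Sigma^\pm(\lambda)$ is $N_Z^\pm((\Lambda/k)^{2/n})$. Given $\varepsilon>0$, \eqref{e:weyl} provides $R$ such that this term differs from $c\Lambda/k$ by at most $\varepsilon\Lambda/k$ for $k\leq\Lambda/R$. The other terms are at most $N_Z^+(R^{2/n})$, and they vanish for $k>\mu_1^{-n/2}\Lambda$, so their sum is $O(\Lambda)$. Hence
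\[
\Sigma^\pm(\lambda)\sim c\Lambda\log\Lambda=C_2\lambda^{n/2}\log\lambda.
\]
Insert this in \eqref{e:bracket} and let $\eta\to1$.

\emph{Case $p<1/n$.} Put $\sigma=1/(2p)$. As $\sigma>n/2$, \eqref{e:weyl} shows that the sums
\[
S^\pm(\ell)=\frac1\ell\sum_{m,j}\nu_{m,j}^{-\sigma},
\]
taken over the Neumann and the Dirichlet eigenvalues respectively, are finite. Exchanging the order of counting gives
\[
\Sigma^\pm(\lambda)=\sum_{m,j}\#\big\{k:K\leq k\leq\ell^{-1}(\lambda/\nu_{m,j})^\sigma\big\}.
\]
By dominated convergence, $\lambda^{-\sigma}\Sigma^\pm(\lambda)\to S^\pm(\ell)$. The upper and lower limits of $\lambda^{-\sigma}N(\lambda)$ thus lie between $\eta^{-\sigma}S^-(\ell)$ and $\eta^\sigma S^+(\ell)$. By \eqref{e:cylinder}, $S^-(\ell)$ and $S^+(\ell)$ are the lower and upper Riemann sums, with step $\pi/\ell$, of
\[
\frac1\pi\sum_j\int_0^\infty(\xi^2+\mu_j)^{-\sigma}\,d\xi
=\frac{\Gamma(\sigma-\frac12)}{2\sqrt\pi\,\Gamma(\sigma)}\sum_j\mu_j^{1/2-\sigma}=C_3.
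\]
They differ by $\ell^{-1}\sum_j\mu_j^{-\sigma}$. Let $\eta\to1$ and $\ell\to\infty$.
\end{proof}

\begin{remark}
The explicit eigenvalues \eqref{e:cylinder} were needed only in the last case. Let $p>0$ be arbitrary, and suppose only that the translates of $y^{2p}g_p$ and of $A$ converge uniformly on $Z$ to a metric $g_\infty$ and a non-integral real form $A_\infty$, both smooth and independent of $y$. This holds for the general conformally cusp metrics and real trapping potentials of \cite[Section 4]{GM}. The lowest Neumann eigenvalue of $Z$ is positive by Lemma \ref{l:parallel} and takes the place of $\mu_1$. For the Friedrichs extension, the same proof gives a), and gives b) for $p\geq1/n$, with $\Vol([0,1]\times M,g_\infty)$ instead of $\Vol(M,h)$.
\end{remark}

\section{The non-trapping case}\label{s:nontrap}

In this section $\theta$ is integral and $B$ has compact support. Let $a\geq1$ be so large that \eqref{e:metric} holds, $L=r$ and $B=0$ for $r\geq a$. Put $E=\{r>a\}$ and $Y=X\setminus E$. The collar $\{r\geq a\}\cup M$ deformation retracts onto $M$, so $A$ is integral there. Lemma \ref{l:parallel} gives a function $\varphi$ on this collar with $|\varphi|=1$ and $d_A\varphi=0$. It need not extend to $X$ with modulus one.

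\subsection{Splitting off the lowest mode}

Let $dM$ be the volume measure of $h$ normalized to total mass one. The volume measure of $E$ is $\rho(r)^2\,dr\,dM$, where $\rho^2=\Vol(M,h)\,y^{-(n-1)p}$. The function $\gamma=\rho'/\rho$ is bounded on $[a,\infty)$, and
\begin{equation}\label{e:V}
V:=\gamma^2+\gamma'=\kappa+\frac{\beta(\beta+1)}{r^2}\geq\kappa,
\end{equation}
where $\beta=\frac{(n-1)p}{2(1-p)}$ if $p<1$ and $\beta=0$ if $p=1$. Define an isometry
\[
U:L^2(a,\infty)\to L^2(X),\qquad Uv=\rho^{-1}v\,\varphi\text{ on }E,\quad Uv=0\text{ on }Y.
\]
Every $u\in L^2(X)$ splits orthogonally as $u=w+Uv$, with $v=U^*u$ and $w\in\ker U^*$. The letters $w$ and $v$ keep this meaning below.

Let $\cW$ be the space of those $w\in\ker U^*$ which restrict to elements of $\cQ(Y)$ and $\cQ(E)$, and whose jump across $\{r=a\}$ is a constant multiple of $\varphi$. We write this jump, the trace from $Y$ minus the trace from $E$, as $\tau(w)\rho(a)^{-1}\varphi$. By the trace theorem, $\cW$ is a Hilbert space for the norm
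\[
\|w\|_\cW^2=\|w\|^2+q_Y(w)+q_E(w),
\]
and $\tau$ is a continuous linear form on it. Set
\[
q_0(w)=q_Y(w)+q_E(w)+\gamma(a)|\tau(w)|^2.
\]

\begin{lemma}\label{l:split}
\begin{enumerate}
\item The function $u=w+Uv$ lies in $\cQ(X)$ if and only if $w\in\cW$, $v\in H^1(a,\infty)$ and $v(a)=\tau(w)$. In that case
\begin{equation}\label{e:form}
q(u)=q_0(w)+\int_a^\infty\big(|v'|^2+V|v|^2\big)\,dr.
\end{equation}
\item The embedding $\cW\subset L^2(X)$ is compact.
\item Let $u\in\cQ(X)$, $f\in L^2(X)$ and $z\in\mathbb C$. Then $u$ is in the domain of $\Delta_A$ with $(\Delta_A-z)u=f$ if and only if
\begin{gather}
-v''+(V-z)v=U^*f,\label{e:radial}\\
q_0(\tilde w,w)-z\langle\tilde w,w\rangle-\overline{\tau(\tilde w)}\,v'(a)=\langle\tilde w,f\rangle
\quad\text{for all }\tilde w\in\cW.\label{e:inner}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $u=\varphi F$ on $E$. As $d_A\varphi=0$,
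\begin{equation}\label{e:end}
q_E(u)=\int_a^\infty\!\!\int_M\big(|\partial_rF|^2+y^{2p}|d^MF|_h^2\big)\,dM\,\rho^2dr,
\end{equation}
where $d^M$ is the differential along $M$. The average of $F$ over $M$ is $v/\rho$. Averaging is an orthogonal projection which commutes with $\partial_r$, and $d^M$ vanishes on its range. Hence
\[
q_E(u)=q_E(w)+\int_a^\infty|v'-\gamma v|^2\,dr,
\]
one side being finite exactly when the other is. The integral is finite if and only if $v\in H^1$. After integration by parts it equals $\int(|v'|^2+V|v|^2)\,dr+\gamma(a)|v(a)|^2$. Finally, the two traces of $u$ at $r=a$ agree exactly when the jump of $w$ is $v(a)\rho(a)^{-1}\varphi$.

(2) For $w\in\cW$, the function $\overline\varphi w$ has average zero on almost every cross-section of $E$. The Poincar\'e inequality on $M$ and \eqref{e:end} give
\[
\int_{y>R}|w|^2\leq CR^{-2p}q_E(w)
\]
for large $R$. Rellich's theorem, applied on $Y$ and on $E\cap\{y<R\}$, does the rest.

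(3) The equation means that $q(\tilde u,u)-z\langle\tilde u,u\rangle=\langle\tilde u,f\rangle$ for all $\tilde u=\tilde w+U\tilde v$ in $\cQ(X)$. Taking $\tilde w=0$ and $\tilde v\in C_c^\infty(a,\infty)$ gives \eqref{e:radial}. If \eqref{e:radial} holds, then $v\in H^2(a,\infty)$, and an integration by parts in \eqref{e:form} turns the equation for general $\tilde u$ into \eqref{e:inner}. By (1), every $\tilde w\in\cW$ occurs.
\end{proof}

\subsection{The radial equation}

For $\Re\zeta>0$ put
\[
b_\pm(\zeta)=\frac1{\Gamma(\beta+1)}\int_0^\infty e^{-t}t^\beta\Big(1\pm\frac{it}{2\zeta}\Big)^\beta dt.
\]
By Hankel's formula \cite[\S6.12, \S7.2]{Wa}, the functions $e^{\pm i\zeta}b_\pm(\zeta)$ are constant multiples of $\sqrt\zeta\,H^{(1,2)}_{\beta+1/2}(\zeta)$, so they solve $-\psi''+\beta(\beta+1)\zeta^{-2}\psi=\psi$. For $p=1$ we simply have $b_\pm=1$. If $|\arg\zeta|\leq\pi/4$, then $|1\pm it/(2\zeta)|\geq1/\sqrt2$, and dominated convergence gives
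\begin{equation}\label{e:hankel}
b_\pm(\zeta)\to1,\qquad b_\pm'(\zeta)\to0\qquad(|\zeta|\to\infty,\ |\arg\zeta|\leq\pi/4).
\end{equation}
Let $\Re z>\kappa$, and let $\omega=\sqrt{z-\kappa}$ be the root with $|\arg\omega|<\pi/4$. By \eqref{e:V},
\begin{equation}\label{e:solutions}
v_\pm(r)=e^{\pm i\omega r}b_\pm(\omega r)
\end{equation}
solve $-v''+(V-z)v=0$. Their Wronskian $v_+'v_--v_+v_-'$ is constant, and equals $2i\omega$ by \eqref{e:hankel}. If $z$ is real, no non-zero combination of $v_\pm$ is square integrable. If $\Im z>0$, the square integrable solutions are the multiples of $v_+$.

\subsection{The essential spectrum and the eigenvalues}

\begin{proof}[Proof of Theorem \ref{t:main} c) and e)]
By Lemma \ref{l:split}, $\ker\tau\subset\cQ(X)$, and $\|w\|_\cW^2=\|w\|^2+q(w)$ on $\ker\tau$. Compactness of the embedding then implies:
\begin{itemize}
\item[$(*)$] A subspace of $\ker\tau$ on which $q(w)\leq\lambda\|w\|^2$, for a fixed $\lambda$, has finite dimension.
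\end{itemize}

Let $u$ be an eigenfunction with eigenvalue greater than $\kappa$. Then $v$ is a square integrable combination of the solutions \eqref{e:solutions} with real $\omega$. So $v=0$ and $u\in\ker\tau$. By $(*)$, the eigenfunctions with eigenvalues in $(\kappa,\lambda]$ span a space of finite dimension.

Next, consider the spectral subspace of $\Delta_A$ for $[0,\kappa]$. It lies in $\cQ(X)$, and the condition $v(a)=0$ defines in it a subspace $D$ of codimension at most one. For $u\in D$ we have $w\in\ker\tau$, and the inequality $q(u)\leq\kappa\|u\|^2$, with \eqref{e:V} and \eqref{e:form}, gives
\[
q(w)+\|v'\|^2\leq\kappa\|w\|^2.
\]
Thus $u\mapsto w$ is injective on $D$, and its range has finite dimension by $(*)$. This proves e), and also $\sigma_{\rm ess}(\Delta_A)\subset[\kappa,\infty)$.

Conversely, let $\omega\geq0$ and $0\neq\chi\in C_c^\infty(1,2)$. For $j>a$ set $v_j(r)=j^{-1/2}\chi(r/j)e^{i\omega r}$. The functions $Uv_j$ have constant norm and tend weakly to zero. By Lemma \ref{l:split}(3),
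\[
(\Delta_A-\kappa-\omega^2)Uv_j=U\big(-v_j''+(V-\kappa-\omega^2)v_j\big)\to0.
\]
Hence $\kappa+\omega^2\in\sigma_{\rm ess}(\Delta_A)$.
\end{proof}

\subsection{The limiting absorption principle}

Fix $s\in(1/2,3/2)$ and a compact interval $\cJ\subset(\kappa,\infty)$ without eigenvalues. Let $z$ range over the closed rectangle $\Omega=\cJ+i[0,1]$. There $\omega$ is bounded, $\Im\omega\geq0$, and $\Re\omega$ has a positive lower bound. By \eqref{e:hankel} we may take $a$ so large that $|b_\pm(\omega r)-1|\leq1/2$ and $|b_\pm'(\omega r)|\leq1$ for $r\geq a$, and that
\[
m(z):=\frac{v_+'(a)}{v_+(a)}=i\omega+\omega\frac{b_+'(\omega a)}{b_+(\omega a)}
\quad\text{satisfies}\quad\Im m(z)>0\text{ on }\Omega.
\]
For $r,t\geq a$, define the normalized outgoing solution and the Dirichlet Green kernel by
\[
\psi_z(r)=e^{i\omega(r-a)}\frac{b_+(\omega r)}{b_+(\omega a)},\qquad
G_z(r,t)=G_z^0(r,t)-\psi_z(r)G_z^0(a,t),
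\]
where
\[
G_z^0(r,t)=\frac i{2\omega}\,e^{i\omega|r-t|}\,b_+\big(\omega\max(r,t)\big)\,b_-\big(\omega\min(r,t)\big).
\]
We also write $G_z$ for the integral operator, and $L^2_{\pm s}$ for $L^2((a,\infty),r^{\pm2s}dr)$.

\begin{lemma}\label{l:holder}
The vector $\psi_z\in L^2_{-s}$ and the operator $G_z:L^2_s\to L^2_{-s}$ are bounded and H\"older continuous of order $s-1/2$ on $\Omega$.
\end{lemma}

\begin{proof}
The formulas show that $\psi_z(r)$ and $G_z(r,t)$ are uniformly bounded, and that their derivatives in $z$ are $O(r)$ and $O(r+t)$ respectively. With $\delta=|z_1-z_2|$, we get
\begin{align*}
|\psi_{z_1}(r)-\psi_{z_2}(r)|&\leq C\min(1,\delta r),\\
|G_{z_1}(r,t)-G_{z_2}(r,t)|&\leq C\min(1,\delta r)+C\min(1,\delta t).
\end{align*}
Now $r^{-s}\in L^2(a,\infty)$ and, because $1/2<s<3/2$,
\[
\int_0^\infty\min(1,\delta r)^2\,r^{-2s}\,dr=\Big(\frac1{3-2s}+\frac1{2s-1}\Big)\delta^{2s-1}.
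\]
This proves the claim for $\psi_z$. It also proves it for the kernel $r^{-s}G_z(r,t)t^{-s}$ in the Hilbert--Schmidt norm, which dominates the operator norm.
\end{proof}

Define bounded operators $T_z:\cW\to\cW$ and $F_z:\cL_s\to\cW$ by
\begin{align*}
\langle\tilde w,T_zw\rangle_\cW&=q_0(\tilde w,w)-z\langle\tilde w,w\rangle-m(z)\overline{\tau(\tilde w)}\tau(w),\\
\langle\tilde w,F_zf\rangle_\cW&=\langle\tilde w,f\rangle+\overline{\tau(\tilde w)}\int_a^\infty\psi_z\,U^*f\,dr.
\end{align*}

\begin{proposition}\label{p:resolvent}
The operator $T_z$ is invertible for every $z\in\Omega$, and $T_z^{-1}$ is Lipschitz on $\Omega$. If $z\in\Omega$, $\Im z>0$ and $f\in\cL_s$, then
\begin{equation}\label{e:resolvent}
(\Delta_A-z)^{-1}f=w+\tau(w)\,U\psi_z+UG_zU^*f,\qquad w=T_z^{-1}F_zf.
\end{equation}
\end{proposition}

\begin{proof}
The form of $T_z-1$ is $-(z+1)\langle\tilde w,w\rangle$ plus a form of rank one. So $T_z-1$ is compact by Lemma \ref{l:split}(2), and invertibility reduces to injectivity. Suppose $T_zw=0$. Then
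\[
0=-\Im\langle w,T_zw\rangle_\cW=\Im z\,\|w\|^2+\Im m(z)\,|\tau(w)|^2,
\]
which forces $\tau(w)=0$. Thus $w\in\cQ(X)$, and \eqref{e:radial}--\eqref{e:inner} hold with $v=0$ and $f=0$. This says that $\Delta_Aw=zw$. As $\Omega$ contains no eigenvalue, $w=0$.

The map $z\mapsto T_z$ is Lipschitz. The map $z\mapsto T_z^{-1}$ is continuous, hence bounded on the compact set $\Omega$. It is then Lipschitz, since $T_{z_1}^{-1}-T_{z_2}^{-1}=T_{z_1}^{-1}(T_{z_2}-T_{z_1})T_{z_2}^{-1}$.

Let now $\Im z>0$ and $(\Delta_A-z)^{-1}f=w+Uv$. We have $|G_z(r,t)|\leq Ce^{-|r-t|\Im\omega}$ with $\Im\omega>0$, so $G_zU^*f$ is square integrable. By variation of constants it solves \eqref{e:radial}, and it vanishes at $a$. It therefore differs from $v$ by a multiple of $\psi_z$. Since $v(a)=\tau(w)$,
\[
v=\tau(w)\psi_z+G_zU^*f.
\]
Next, multiply \eqref{e:radial} by $\psi_z$ and integrate by parts twice. There is no term at infinity because $v$ and $\psi_z$ are in $H^2(a,\infty)$. We obtain
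\[
v'(a)=m(z)\tau(w)+\int_a^\infty\psi_z\,U^*f\,dr.
\]
With this value of $v'(a)$, equation \eqref{e:inner} reads $T_zw=F_zf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} f) and d)]
By taking adjoints, it is enough to consider $\cJ_+$. On a set at positive distance from the spectrum, the resolvent is bounded and Lipschitz as an operator on $L^2(X)$, hence H\"older of every order in $(0,1)$. By c), this settles f) when $\cJ\subset(-\infty,\kappa)$. When $\cJ\subset(\kappa,\infty)$, it gives the estimate on the part $\Im z\geq1$ of $\cJ_+$.

On the part $0<\Im z\leq1$ we use \eqref{e:resolvent}. Since $L=r$ on $E$, the maps $U^*:\cL_s\to L^2_s$ and $U:L^2_{-s}\to\cL_{-s}$ are bounded, as is the embedding $\cW\subset\cL_{-s}$. By Lemma \ref{l:holder} and Proposition \ref{p:resolvent}, each of $\psi_z$, $G_z$, $F_z$ and $T_z^{-1}$ is bounded and H\"older of order $s-1/2$ on $\Omega$. The same is then true of the resolvent from $\cL_s$ to $\cL_{-s}$. If $z_1$ and $z_2$ lie on opposite sides of the line $\Im z=1$, cut the segment $[z_1,z_2]$ at that line and add the two estimates. This proves f).

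In particular, for $f\in\cL_1$ and $\cJ$ as in f), the function $\langle f,(\Delta_A-z)^{-1}f\rangle$ is bounded on $\cJ_+$. By Stone's formula, the spectral measure of $f$ is absolutely continuous in the interior of $\cJ$. As $\cL_1$ is dense, this holds for all $f\in L^2(X)$. By e), the interiors of these intervals cover the complement of the closed countable set formed by $\kappa$ and the eigenvalues. Such a set carries no continuous measure, which proves d).
\end{proof}

\end{document}
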